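\documentclass[DIV=13,abstract=true,paper=a4,fontsize=11pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\xopt}{x^\ast}
\newcommand{\eps}{\varepsilon}
\newcommand{\LBFGS}{\mbox{L-BFGS}}

\title{Convergence rates for \LBFGS{} that improve with the memory and attain the conjugate gradient bound}
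\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical linear rate of \LBFGS{} is slower than that of the gradient method and gets worse as the memory $\ell$ grows. It explains neither the success of the method nor the benefit of structured seed matrices in inverse problems. We prove rates of the opposite kind for non-quadratic objectives in Hilbert space.
First, let unmodified \LBFGS{} converge to a nondegenerate minimizer from an arbitrary starting point. For sufficiently accurate line searches we bound its rate by the mean of the $\ell+1$ largest eigenvalues of an operator that measures the mismatch between seed and Hessian. If the mismatch is compact, the rate tends to zero as $\ell\to\infty$. For the usual inexact line searches the same holds if the steps lie in a subspace of fixed finite dimension.
Second, for every $\ell\ge1$ and accurate line searches, \LBFGS{} converges locally at a rate arbitrarily close to the optimal $(\sqrt\kappa-1)/(\sqrt\kappa+1)$. This holds without periodic restarts, on a ball whose radius is polynomial in $1/\kappa$. The only safeguard empties the storage after an exceptionally successful step, and we give a spectral condition under which it is never activated.
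\end{abstract}

\textbf{Mathematics Subject Classification} 65J22 $\cdot$ 65K05 $\cdot$ 65F10 $\cdot$ 90C06 $\cdot$ 90C48 $\cdot$ 90C53

\section{Introduction}

\subsection{Subject and contributions}

The \LBFGS{} method \cite{N80,LN89} is a standard solver for
\[
\min_{x\in\CX}\CJ(x),
\]
where $\CX$ is a real Hilbert space. In inverse problems, $\CJ=\CD+\CS$ consists of a data term and a regularizer. Mannel, Aggrawal and Modersitzki \cite{MAM23} place the Hessian of $\CS$ in the seed matrix. They prove global and linear convergence of a cautious version of this method on non-convex problems, and they report considerable gains in image registration.

Their rate, like the one of Liu and Nocedal \cite{LN89}, comes from a bound on the condition number of the \LBFGS{} operator. Such a bound treats each stored pair as a disturbance. The resulting rate is inferior to that of the gradient method and deteriorates exponentially with the number $\ell$ of pairs. Three basic questions therefore remain. Does memory help? Why does a structured seed help? Is \LBFGS{} faster than the gradient method on anything other than a quadratic? This paper gives positive answers near a minimizer $\xopt$ whose Hessian $A$ is positive definite, with condition number $\kappa$.

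\subsection{Main convergence results}

\paragraph{Memory and seed}
Theorem~\ref{thm:memory} applies to unmodified \LBFGS{}, to any run that converges to $\xopt$, and to seeds that change in every iteration. For asymptotically exact line searches it yields
\[
\limsup_{k\to\infty}\bigl(\CJ(x_k)-\CJ(\xopt)\bigr)^{1/k}\le\frac{\lambda_\ell}{1+\lambda_\ell},
\]
where $\lambda_\ell$ is the mean of the $\ell+1$ largest eigenvalues of a mismatch operator. A structured seed makes this operator compact in typical inverse problems, and then $\lambda_\ell\to0$, however $\tau_k$ in \eqref{eq:seed} is chosen from a bounded interval. Theorem~\ref{thm:standard} treats the line searches used in practice. It gives a rate of order $\sqrt{n/\ell}$ if the steps lie in a space of dimension $n$. We know of no earlier rate for the sliding window of \LBFGS{} that improves with $\ell$.

\paragraph{Acceleration}
For seeds that converge up to a scalar factor, Theorem~\ref{thm:accel} shows that \LBFGS{} with any $\ell\ge1$ locally satisfies the Chebyshev estimate of the conjugate gradient (CG) method for all $k$. The method does not use the extreme eigenvalues of $A$. By Theorem~\ref{thm:spectral} it also inherits the bounds of CG for clustered spectra. These results use one safeguard: the storage is emptied if a single step reduces the gradient by a prescribed large factor. Theorem~\ref{thm:noreset} shows that this never happens if the initial gradient has a sufficiently large absolutely continuous spectral component. In that case classical \LBFGS{} itself converges at the accelerated rate.

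\paragraph{Limitations}
All results except Theorem~\ref{thm:standard} need a more accurate line search than is customary. One additional function value per iteration provides it, cf.\ Remark~\ref{rem:interp}. The neighborhood in Theorem~\ref{thm:accel} shrinks as $\ell$ grows.

\subsection{Related work}

On quadratics, \LBFGS{} with exact line search reproduces preconditioned CG \cite{Naz79,N80}. The obstacle on other functions is that the first steps, taken where the objective is not yet quadratic, leave a permanent trace in the recurrence. Crowder and Wolfe \cite{CW72} and Powell \cite{P76} showed that even on a quadratic, CG with a wrong first direction usually loses finite termination. Daniel's rate for nonlinear CG had to be corrected \cite{D70}, and the classical fast rates assume periodic restarts \cite{C72}. On general smooth strongly convex functions, nonlinear CG can be as slow as steepest descent \cite{DFST24}.

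For full BFGS there are explicit rates that eventually beat the gradient method \cite{JJM24}. With limited memory, faster rates are known for other algorithms, such as greedy updates \cite{GMK23} and exact minimization over a window of gradients and steps \cite{KDG26}. The latter work exploits a low-rank Hessian perturbation and is close in spirit to Theorem~\ref{thm:memory}. We do not study global convergence. It can fail for non-convex $\CJ$ \cite{Di26}, and it is restored by the cautious updates of \cite{MAM23,M24}.

Several tools come from elsewhere. Formula \eqref{eq:dir} is a perturbed form of truncated flexible CG \cite{No00}. The telescoping sum in Theorem~\ref{thm:standard} goes back to \cite{BDM73}. Viewing an inexact recurrence as exact CG for another matrix is the idea of Paige \cite{Pa80} and Greenbaum \cite{G89}, and Lemma~\ref{lem:lag} starts from Paige's commutator identity. The quantity $G_k$ in Lemma~\ref{lem:ritz} is an integral of the discrete Neumann system \cite{R92}. Theorem~\ref{thm:noreset} uses a commutator estimate in the manner of Putnam and Kato \cite{K68}. The main new step is Lemma~\ref{lem:sum}. It shows that the effect of the older pairs is summable over an infinite run.

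\subsection{Organization and notation}

Section~\ref{sec:method} describes the method, Section~\ref{sec:analysis} contains the analysis, and Section~\ref{sec:summary} concludes. The scalar product is $x^Ty$, and $\preceq$ is the order of self-adjoint operators. Positive definite operators are bounded with bounded inverse. We put $\norm{x}_B^2:=x^TBx$, $g_k:=\nabla\CJ(x_k)$ and $\Phi_k:=\CJ(x_k)-\CJ(\xopt)$.

\section{The \LBFGS{} method}\label{sec:method}

In iteration $k$ let the pairs $(s_j,y_j)$, $m(k)\le j<k$, be stored. The operator $H_k$ arises from the seed $H_k^0$ by applying, for $j=m(k),\dots,k-1$, the updates
\begin{equation}\label{eq:upd}
H\mapsto V_j^THV_j+\rho_js_js_j^T,\qquad V_j:=I-\rho_jy_js_j^T,\qquad \rho_j:=1/y_j^Ts_j.
\end{equation}

\begin{algorithm2e}[h!]
\DontPrintSemicolon
\caption{\LBFGS{} with reset threshold $\theta$; the classical method is $\theta=0$}\label{alg}
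\KwIn{$x_0\in\CX$, $\ell\ge1$, $\theta\in[0,1)$}
\For{$k=0,1,2,\dots$ while $g_k\ne0$}{
Choose a positive definite seed $H_k^0$ and let $d_k:=-H_kg_k$\;
Find $\alpha_k>0$ and let $s_k:=\alpha_kd_k$, $x_{k+1}:=x_k+s_k$, $y_k:=g_{k+1}-g_k$\;
\lIf{$y_k^Ts_k>0$}{store $(s_k,y_k)$ and keep the $\ell$ most recent pairs}
\lIf(\tcp*[f]{reset}){$\norm{g_{k+1}}<\theta\norm{g_k}$}{empty the storage}
}
\end{algorithm2e}

\subsection{Choice of the seed}

The classical seed is $\gamma_kI$. The structured seed of \cite{MAM23} has the form
\begin{equation}\label{eq:seed}
(H_k^0)^{-1}=\tau_kE+S_k,\qquad S_k\approx\nabla^2\CS(x_k),
\end{equation}
with $E=I$. We allow any positive semi-definite $E$. If $\CS$ involves derivatives and $\CX$ is the corresponding Sobolev space on a bounded domain, the counterpart of the identity matrix is the operator $E$ that represents the $L^2$ product. This operator is compact.

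For positive definite $B$, the substitution $x\mapsto B^{1/2}x$ maps \LBFGS{} iterations to \LBFGS{} iterations and turns the seed $B^{-1}$ into $I$. We use this invariance freely.

\subsection{Choice of the step size}

We measure the accuracy of the line search by numbers $\eta_k$ with
\begin{equation}\label{eq:ls}
\lvert g_{k+1}^Td_k\rvert\le\eta_k\lvert g_k^Td_k\rvert.
\end{equation}
The strong Wolfe--Powell conditions with $0<\sigma<\eta<1$ consist of \eqref{eq:ls} for $\eta_k=\eta$ and of $\CJ(x_{k+1})\le\CJ(x_k)+\sigma g_k^Ts_k$.

\begin{remark}\label{rem:interp}
Quadratic interpolation gives
\[
\alpha_k=\frac{-g_k^Td_k}{2\,[\CJ(x_k+d_k)-\CJ(x_k)-g_k^Td_k]}
\]
and requires no additional gradient. The denominator is a mean value of $d_k^T\nabla^2\CJ\,d_k$ along the step. Hence $\eta_k\to0$ if $x_k\to\xopt$ and the seeds are uniformly positive definite and bounded. Moreover, $\eta_k=O(\norm{x_k-\xopt}^\nu)$ if the Hessian is $\nu$-H\"older continuous.
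\end{remark}

\section{Convergence analysis}\label{sec:analysis}

\subsection{Preliminaries}

\begin{assumption}\label{ass:basic}
\leavevmode
\begin{enumerate}
\item[1)] $\CJ$ is twice continuously differentiable on an open ball $\CN$ around a stationary point $\xopt$. The operator $A:=\nabla^2\CJ(\xopt)$ satisfies $\mu I\preceq A\preceq LI$ with $\mu>0$, and $\norm{\nabla^2\CJ(x)-A}\le\mu/2$ on $\CN$. We put $\kappa:=L/\mu$.
\item[2)] The iterates lie in $\CN$ and satisfy \eqref{eq:ls} with $\eta_k\le1/(24\kappa)$.
\item[3)] There is $\Lambda\ge2\kappa$ with $\Lambda^{-1}I\preceq LH_k^0\preceq\Lambda I$ for all $k$.
\end{enumerate}
\end{assumption}

In the proofs we divide $\CJ$ by $L$, so that $L=1$ and $\mu=1/\kappa$. We write $X\lesssim Y$ or $X=O(Y)$ if $\norm X\le\Lambda^pY$ with an exponent $p$ that depends only on $\ell$ and, where it occurs, on an integer $N$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. No constant depends on $k$ or on $\dim\CX$.

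\begin{lemma}\label{lem:basic}
Under Assumption~\ref{ass:basic} the following holds for all $k$.
\begin{enumerate}
\item[1)] $\norm{H_k}+\norm{H_k^{-1}}\lesssim1$, $\alpha_k\asymp1$, $\norm{s_k}\asymp\norm{y_k}\asymp\norm{g_k}$, $y_k^Ts_k\asymp\norm{g_k}^2$ and $\norm{g_{k+1}}\lesssim\norm{g_k}$.
\item[2)] $\norm{g_k}^2/(9\kappa)\le\Phi_k\le\kappa\norm{g_k}^2$ and $\norm{x_k-\xopt}\asymp\norm{g_k}$.
\item[3)] $\Phi_k-\Phi_{k+1}\gtrsim\Phi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\CN$ the Hessian lies between $\frac\mu2I$ and $\frac32I$. This gives 2), and also $y_j^Ts_j\ge\frac\mu2\norm{s_j}^2$ and $\norm{y_j}^2\le\frac32y_j^Ts_j$. By \eqref{eq:upd} we obtain $\norm{H_k}\lesssim1$. Each update increases the inverse by at most $\rho_jy_jy_j^T$, so $\norm{H_k^{-1}}\lesssim1$. Hence $\lvert g_k^Ts_k\rvert\asymp\norm{g_k}\norm{s_k}$. By \eqref{eq:ls} we also have $\lvert g_k^Ts_k\rvert\asymp y_k^Ts_k\asymp\norm{s_k}^2$, and 1) follows. Finally, $\lvert g_{k+1}^Ts_k\rvert\le3\eta_k\norm{s_k}^2\le\frac\mu8\norm{s_k}^2$, so
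\[
\Phi_k-\Phi_{k+1}\ge-g_{k+1}^Ts_k+\tfrac\mu4\norm{s_k}^2\ge\tfrac\mu8\norm{s_k}^2\gtrsim\Phi_k.\qedhere
\]
\end{proof}

Let $(\omega_k)$ be any sequence with
\begin{equation}\label{eq:omega}
\omega_k\ge\eta_k,\qquad \omega_k\norm{s_k}\ge\norm{y_k-As_k},\qquad \omega_{k+1}\ge\omega_k/2.
\end{equation}
If $(\hat\omega_k)$ has the first two properties, then $\omega_k:=\sum_{j\le k}2^{j-k}\hat\omega_j$ has all three. Its sum and its limit superior are at most twice those of $(\hat\omega_k)$.

We call step $j$ \emph{exceptional} if $\norm{g_{j+1}}<\norm{g_j}/\Lambda$. We call iteration $k$ \emph{regular} if none of the steps $m(k),\dots,k-1$ is exceptional. In a regular iteration the stored steps are almost conjugate, whatever happened earlier.

\begin{lemma}\label{lem:conj}
Let Assumption~\ref{ass:basic} hold, let $k$ be regular and let $m:=m(k)$. Then
\begin{align}
s_i^TAs_j&=O(\omega_k\norm{g_k}^2)&&\text{for }m\le j<i\le k,\label{eq:conj}\\
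g_i^Ts_j&=O(\omega_k\norm{g_k}^2)&&\text{for }m\le j<i\le k+1,\label{eq:orth}
\end{align}
and
\begin{equation}\label{eq:dir}
d_k=-H_k^0g_k+\sum_{j=m}^{k-1}\rho_j\,(y_j^TH_k^0g_k)\,s_j+O(\omega_k\norm{g_k}).
\end{equation}
\end{lemma}

\begin{proof}
For $m\le j\le k$ we have $\norm{s_j}\asymp\norm{y_j}\asymp\norm{g_j}\asymp\norm{g_k}$ and $\omega_j\lesssim\omega_k$. Thus $s_i^TAs_j$, $y_i^Ts_j$ and $s_i^Ty_j$ agree up to $O(\omega_k\norm{g_k}^2)$. We use induction on $i-j$ and assume \eqref{eq:conj} for smaller differences. Then \eqref{eq:orth} follows from \eqref{eq:ls} and
\[
g_i^Ts_j=g_{j+1}^Ts_j+\sum_{j<l<i}y_l^Ts_j.
\]
Now let $i\le k$. Pair $j$ is used in $H_i$, and directly after its update the operator maps $y_j$ to $s_j$. For $j<l<i$, each of $V_ly_j-y_j$, $V_l^Ts_j-s_j$ and $\rho_ls_ls_l^Ty_j$ is $O(\omega_k\norm{g_k})$. Therefore $H_iy_j=s_j+O(\omega_k\norm{g_k})$. Consequently $s_i^Ty_j=-\alpha_ig_i^TH_iy_j=O(\omega_k\norm{g_k}^2)$, which is \eqref{eq:conj}.

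By \eqref{eq:orth}, both $V_jg_k-g_k$ and $\rho_js_js_j^Tg_k$ are $O(\omega_k\norm{g_k})$. Expanding \eqref{eq:upd} thus gives
\[
H_kg_k=V_{k-1}^T\cdots V_m^TH_k^0g_k+O(\omega_k\norm{g_k}).
\]
Since $V_j^Tw=w-\rho_j(y_j^Tw)s_j$ and $V_l^Ts_j=s_j+O(\omega_k\norm{g_k})$ for $l>j$, we arrive at \eqref{eq:dir}.
\end{proof}

\subsection{Rates that improve with the memory}

The following assumption imposes neither global convexity nor a good starting point. Convergence of the iterates can be ensured as in \cite{MAM23}. The cautious storage rule used there is eventually inactive if its threshold is below $\mu/2$.

\begin{assumption}\label{ass:conv}
Part 1) of Assumption~\ref{ass:basic} holds. Algorithm~\ref{alg} with $\theta=0$ generates an infinite sequence with $x_k\to\xopt$. The seeds and their inverses are bounded.
\end{assumption}

For a positive semi-definite bounded operator $C$ let
\[
\lambda_\ell(C):=\sup\Bigl\{\frac1{\ell+1}\sum_{i=0}^\ell u_i^TCu_i:\ u_0,\dots,u_\ell\text{ orthonormal}\Bigr\},\qquad \sup\emptyset:=0.
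\]
For compact $C$ and $\dim\CX>\ell$ this is the mean of the $\ell+1$ largest eigenvalues, by Ky Fan's principle. It tends to zero as $\ell\to\infty$.

\begin{theorem}\label{thm:memory}
Let Assumption~\ref{ass:conv} hold. Suppose that there are positive numbers $\zeta_k$, with $(\zeta_k)$ and $(1/\zeta_k)$ bounded, such that $F_k:=A^{-1/2}(\zeta_kH_k^0)^{-1}A^{-1/2}$ satisfies
\begin{equation}\label{eq:mismatch}
\norm{F_k}\,(F_k+F_k^{-1}-2I)\preceq C+o(1)I.
\end{equation}
Then for every $r>\lambda_\ell(C)/(1+\lambda_\ell(C))$ there is $\eta_\ast>0$ such that
\[
\limsup_{k\to\infty}\eta_k\le\eta_\ast\qquad\Longrightarrow\qquad\limsup_{k\to\infty}\Phi_k^{1/k}\le r.
\]
The number $\eta_\ast$ depends only on $r$, $\ell$, $\kappa$, $C$ and the bounds for $LH_k^0$, $\zeta_k$ and their inverses.
\end{theorem}

\begin{proof}
We may assume $r<1$. Choose $\Lambda\ge2\kappa$ larger than $\norm C$ and the stated bounds, and such that $9\kappa^2\Lambda^{-2}\le r^{2(\ell+1)}$. For $\eta_\ast<1/(24\kappa)$, Assumption~\ref{ass:basic} holds from some iteration on. Lemmas~\ref{lem:basic} and~\ref{lem:conj} involve only the iterations $k-2\ell,\dots,k$, so they apply for large $k$, with $\omega_k\le3\eta_\ast$.

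\textbf{Part 1: A regular iteration.}
Let $B:=(\zeta_kH_k^0)^{-1}$. Multiplying \eqref{eq:dir} by $g_{k+1}$ and using \eqref{eq:orth} gives $g_{k+1}^TB^{-1}g_k=O(\eta_\ast\norm{g_k}^2)$. Together with \eqref{eq:ls} and \eqref{eq:omega} this yields
\[
\norm{g_{k+1}}_{B^{-1}}^2=g_{k+1}^TB^{-1}(g_k+y_k)=g_{k+1}^TB^{-1}(A-B)s_k+O(\eta_\ast\norm{g_k}^2).
\]
By Young's inequality, $\norm{g_{k+1}}_{B^{-1}}^2\le\norm{(A-B)s_k}_{B^{-1}}^2+O(\eta_\ast\norm{g_k}^2)$. Put $u_k:=A^{1/2}s_k/\norm{s_k}_A$. We have
\[
\norm{g_{k+1}}_{A^{-1}}^2\le\norm{F_k}\,\norm{g_{k+1}}_{B^{-1}}^2,\qquad
\norm{(A-B)s_k}_{B^{-1}}^2=\norm{s_k}_A^2\;u_k^T(F_k+F_k^{-1}-2I)u_k.
\]
By Taylor's formula and \eqref{eq:ls}, $\norm{g_{k+1}}_{A^{-1}}^2=2\Phi_{k+1}$ and $\norm{s_k}_A^2=2(\Phi_k-\Phi_{k+1})$ hold up to $O(\eta_\ast\Phi_k)$ for large $k$. So \eqref{eq:mismatch} implies
\[
\frac{\Phi_{k+1}}{\Phi_k}\le\frac{u_k^TCu_k}{1+u_k^TCu_k}+O(\eta_\ast).
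\]

\textbf{Part 2: Blocks.}
Divide the late iterations into consecutive blocks of length $\ell+1$. Call a block good if neither it nor its predecessor contains an exceptional step. All iterations of a good block are regular, and by \eqref{eq:conj} its vectors $u_k$ are orthonormal up to $O(\eta_\ast)$. For small $\eta_\ast$, Gram--Schmidt orthonormalization shows that the mean of $u_k^TCu_k$ over the block is at most $\lambda_\ell(C)+O(\eta_\ast)$. We apply the inequality of arithmetic and geometric means and the concavity of $t/(1+t)$. It follows that a good block reduces $\Phi$ by a factor of at most $r^{\ell+1}$ if $\eta_\ast$ is small enough.

By Lemma~\ref{lem:basic} no step increases $\Phi$, and a block with an exceptional step has a factor of at most $9\kappa^2\Lambda^{-2}\le r^{2(\ell+1)}$. This pays for that block and for its successor. The claim follows.
\end{proof}

\begin{corollary}\label{cor:struct}
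Let Assumption~\ref{ass:conv} hold with $\CJ=\CD+\CS$ and $\eta_k\to0$. Put $D:=\nabla^2\CD(\xopt)$ and $S:=\nabla^2\CS(\xopt)$, and let $S$ be positive definite.
\begin{enumerate}
\item[1)] Let the seeds be given by \eqref{eq:seed} with $S_k\to S$ and $0\le\tau_k\le\bar\tau$, and let $D$ and $E$ be compact. Then $\limsup_k\Phi_k^{1/k}\le r_\ell$, where $r_\ell$ depends only on $\ell$, $D$, $S$, $E$, $\bar\tau$ and tends to zero as $\ell\to\infty$.
\item[2)] Let the seeds be multiples of $S^{-1}$, and let $D\succeq0$ with $\mathfrak t:=\operatorname{tr}(S^{-1/2}DS^{-1/2})<\infty$. Then
\[
\limsup_{k\to\infty}\Phi_k^{1/k}\le\frac{\mathfrak t}{\mathfrak t+\ell+1}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For 1) take $\zeta_k=1$. Then $F_k-I=\tau_k\tilde E-\tilde D+o(1)$, where $\tilde E:=A^{-1/2}EA^{-1/2}$ and $\tilde D$ is defined likewise. The left side of \eqref{eq:mismatch} is at most $\norm{F_k}\norm{F_k^{-1}}(F_k-I)^2$. So \eqref{eq:mismatch} holds with a multiple of the compact operator $\tilde D^2+\bar\tau^2\tilde E^2$. For 2) we may assume $S=I$ and choose $\zeta_kH_k^0=I$. Then $F_k=A^{-1}\preceq I$, and \eqref{eq:mismatch} holds with $C=A-I=D$.
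\end{proof}

In case 2) the bound on the number of iterations per digit of accuracy is proportional to $1+\mathfrak t/(\ell+1)$. For preconditioned steepest descent the worst-case number is of order $1+\norm{S^{-1/2}DS^{-1/2}}$. The next result needs no accuracy of the line search.

\begin{theorem}\label{thm:standard}
Let Assumption~\ref{ass:conv} hold, let $\Gamma^{-1}A^{-1}\preceq H_k^0\preceq\Gamma A^{-1}$, and let all steps lie in a subspace $\mathcal V$ of dimension $n$. Suppose that the line search never increases $\CJ$. Suppose also that it returns $\alpha_k=1$ whenever this step satisfies the strong Wolfe--Powell conditions, where $\sigma<\frac12$. Then
\[
\limsup_{k\to\infty}\norm{x_k-\xopt}^{1/k}\le c\,\Gamma^2\sqrt{\frac n{\ell+1}},
\]
with $c$ depending only on $\sigma$ and $\eta$.
\end{theorem}

\begin{proof}
We may assume $A=I$. Let $u_j:=s_j/\norm{s_j}$, $P_j:=I-u_ju_j^T$ and $Q_k:=P_{k-\ell}\cdots P_{k-1}$. Since $y_j=s_j+o(\norm{s_j})$, the update \eqref{eq:upd} maps $H-I$ to $P_j(H-I)P_j+o(1)$. Hence
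\[
H_k=I+Q_k^T(H_k^0-I)Q_k+o(1),
\]
and in particular $\norm{H_k^{-1}}\le\Gamma+o(1)$. From $g_k+d_k=H_k^{-1}(H_k-I)d_k$ we conclude that $\norm{g_k+d_k}$ and $\norm{\nabla\CJ(x_k+d_k)}$ are at most $\psi_k\norm{d_k}$, where $\psi_k=\Gamma^2\norm{Q_ku_k}+o(1)$.

Moreover, $\CJ(x_k+d_k)-\CJ(x_k)=g_k^Td_k+(\frac12+o(1))\norm{d_k}^2$. So there is $\psi_\ast\in(0,\frac12]$, depending on $\sigma$ and $\eta$, such that for large $k$ the unit step is accepted if $\psi_k\le\psi_\ast$. In that case $\norm{g_{k+1}}\le2\psi_k\norm{g_k}$. Otherwise $\norm{g_{k+1}}\le2\norm{g_k}$ by monotonicity. In both cases $\norm{g_{k+1}}\le2\psi_k\norm{g_k}/\psi_\ast$.

Let $t\le k\le t+\ell$. With the Frobenius norm of operators on $\mathcal V$ we have
\[
\norm{Q_ku_k}^2\le\norm{P_t\cdots P_{k-1}u_k}^2=\norm{P_t\cdots P_{k-1}}_F^2-\norm{P_t\cdots P_k}_F^2.
\]
The sum over $k=t,\dots,t+\ell$ is therefore at most $n$. The inequality of arithmetic and geometric means gives the claim with $c=2/\psi_\ast$.
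\end{proof}

\begin{remark}
The space $\CX$ may be infinite dimensional in Theorem~\ref{thm:standard}. If $\CD$ depends on $x$ through $n-1$ linear measurements, $\CS$ is quadratic and the seeds are multiples of $S^{-1}$, then the steps lie in a space of dimension at most $n$.
\end{remark}

\subsection{A Lanczos recurrence for the gradients}

We now keep $\ell$ fixed and turn to acceleration.

\begin{assumption}\label{ass:acc}
\leavevmode
\begin{enumerate}
\item[1)] Assumption~\ref{ass:basic} holds, $\eps\in(0,\frac12]$ and $\Lambda^{-1}\le\theta\le\eps/(7\kappa)$.
\item[2)] There are $M\ge0$ and $\nu\in(0,1]$ with $\norm{\nabla^2\CJ(x)-A}\le LM\norm{x-\xopt}^\nu$ on $\CN$.
\item[3)] $\norm{H_k^0/\gamma_k-I}\le M\norm{x_k-\xopt}^\nu$ for numbers $\gamma_k$ with $\Lambda^{-1}\le L\gamma_k\le\Lambda$.
\end{enumerate}
\end{assumption}

The classical seed with either Barzilai--Borwein scaling satisfies 3). The structured seed \eqref{eq:seed} satisfies it after a change of variables if $\tau_k=\tau$ is frozen and $S_k=\nabla^2\CS(x_k)$ with H\"older continuous $\nabla^2\CS$. Then $\kappa$ is the condition number of $A$ relative to $\tau E+S$, and the reset test refers to the transformed gradients.

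The total perturbation of a run is
\[
\Delta:=\frac M\nu\norm{x_0-\xopt}^\nu+\sum_k\eta_k.
\]
We build $(\omega_k)$ from $\hat\omega_k:=\eta_k+M\max\{\norm{x_k-\xopt},\norm{x_{k+1}-\xopt}\}^\nu$. Lemma~\ref{lem:basic} gives $\norm{x_k-\xopt}\lesssim(1-\Lambda^{-p})^{k/2}\norm{x_0-\xopt}$ for some $p$, and therefore
\begin{equation}\label{eq:sumomega}
\sum_k\omega_k\lesssim\Delta.
\end{equation}

A \emph{cycle} is a maximal sequence of iterations without reset. In this subsection we consider one cycle, number its iterations from $0$, and fix an iteration $n$ in it. Then $m(k)=\max\{0,k-\ell\}$, and all $k\le n$ are regular. We define
\begin{gather*}
q_k:=\frac{g_k}{\norm{g_k}},\qquad w_k:=\frac{d_k}{\gamma_k},\qquad a_k:=\alpha_k\gamma_k,\qquad b_k:=\frac{\norm{g_{k+1}}^2}{\norm{g_k}^2},\\
t_k:=\frac1{a_k}+\frac{b_{k-1}}{a_{k-1}},\qquad \beta_k:=-\frac{\sqrt{b_k}}{a_k},\qquad \xi_k:=\max_{m(k)\le j<k}\lvert q_j^Tq_k\rvert.
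\end{gather*}
Terms with index $-1$ are zero, $\xi_0:=0$, and $q_{n+1}$ is any unit vector if $g_{n+1}=0$. We have $a_k\asymp1$ and $\lvert t_k\rvert+\lvert\beta_k\rvert\lesssim1$ for $k\le n$, and $\lvert\beta_k\rvert\asymp1$ for $k<n$. Let $T_k$ be the symmetric tridiagonal matrix with diagonal $t_0,\dots,t_k$ and off-diagonal $\beta_0,\dots,\beta_{k-1}$. Finally, define $f_k$ and $\delta_k$ by
\begin{equation}\label{eq:lanczos}
Aq_k=\beta_{k-1}q_{k-1}+t_kq_k+\beta_kq_{k+1}+f_k,\qquad
\delta_k:=\sum_{j=0}^k\bigl(\norm{f_j}+\lvert\beta_jq_j^Tq_{j+1}\rvert\bigr).
\end{equation}

\begin{lemma}\label{lem:rec}
Under Assumption~\ref{ass:acc} we have, for $k\le n$,
\begin{equation}\label{eq:twoterm}
w_k=-g_k+b_{k-1}w_{k-1}+O\bigl((\omega_k+\xi_k)\norm{g_k}\bigr)
\end{equation}
and $\delta_k\lesssim\Sigma_k:=\sum_{j\le k}(\omega_j+\xi_j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dir} and Assumption~\ref{ass:acc}~3),
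\begin{equation}\label{eq:long}
w_k=-g_k+\sum_{j=m(k)}^{k-1}c_{kj}s_j+O(\omega_k\norm{g_k}),\qquad c_{kj}:=\rho_j(g_{j+1}-g_j)^Tg_k.
\end{equation}
Multiplying by $g_{k+1}$ and using \eqref{eq:orth} gives $g_{k+1}^Tg_k=O(\omega_k\norm{g_k}^2)$, that is, $\lvert\beta_kq_k^Tq_{k+1}\rvert\lesssim\omega_k$. Multiplying by $g_k$ and using $s_k=a_kw_k$ and \eqref{eq:ls} gives $a_k\rho_k\norm{g_k}^2=1+O(\omega_k)$.

Now $c_{kj}=O(\xi_k)$ for $j\le k-2$, while $c_{k,k-1}=\rho_{k-1}\norm{g_k}^2+O(\xi_k)$. This proves \eqref{eq:twoterm}. Apply $A$ to \eqref{eq:twoterm}, insert $Aw_j=(g_{j+1}-g_j)/a_j+O(\omega_j\norm{g_j})$ for $j=k-1,k$, and divide by $\norm{g_k}$. The result is \eqref{eq:lanczos} with $\norm{f_k}\lesssim\omega_k+\xi_k$.
\end{proof}

The numbers $\xi_k$ measure the influence of the older pairs. To show that they are summable, we first bound the loss of orthogonality at a fixed distance, uniformly in $k$.

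\begin{lemma}\label{lem:lag}
Let Assumption~\ref{ass:acc} hold. For $0\le j<k\le n$ with $k-j\le N$ we have
\[
\lvert q_j^Tq_k\rvert\lesssim\Sigma_{k-1}\qquad\text{and}\qquad\lvert g_k^Ts_j\rvert\lesssim\Sigma_{k-1}\norm{g_k}^2.
\]
\end{lemma}

\begin{proof}
Let $T:=T_k$. Let $U$ be the strictly upper triangular matrix with $U_{il}=q_i^Tq_l$ for $0\le i<l\le k$, and put $Z:=TU-UT$. Then $Z_{il}=0$ for $i>l$. For $i\le k-1$ we have $Z_{ii}=\beta_{i-1}U_{i-1,i}-\beta_iU_{i,i+1}$. For $i<l\le k-1$, the identity $q_l^TAq_i=q_i^TAq_l$ and \eqref{eq:lanczos} give $Z_{il}=f_l^Tq_i-f_i^Tq_l$.

Write $k=j+h+1$ and $Y:=UT^h$, so that $TY-YT=ZT^h$. The sum of the diagonal entries with indices $0,\dots,j$ telescopes:
\[
\beta_j(Y_{j+1,j}-Y_{j,j+1})=\sum_{i=0}^j\sum_{l=i}^{i+h}Z_{il}(T^h)_{li}=O(\delta_{k-1}).
\]
Since $T^h$ has bandwidth $h$, the left side equals $-\beta_j\cdots\beta_{k-1}U_{jk}$ plus a bounded number of terms $O(\lvert U_{il}\rvert)$ with $l-i\le h$ and $l<k$. As $\lvert\beta_i\rvert\asymp1$ for $i<n$, induction on $h$ gives $\lvert U_{jk}\rvert\lesssim\delta_{k-1}\lesssim\Sigma_{k-1}$.

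The second estimate holds for $j=k-1$ by \eqref{eq:ls}. For $j<k-1$, \eqref{eq:twoterm} gives $b_jw_j=w_{j+1}+g_{j+1}+O(\Sigma_{k-1}\norm{g_k})$. We multiply by $g_k$ and use downward induction on $j$.
\end{proof}

\begin{lemma}\label{lem:sum}
There is $p$, depending only on $\ell$, such that Assumption~\ref{ass:acc} and $\Delta\le\Lambda^{-p}$ imply $\delta_n\lesssim\Sigma_n\lesssim\Delta$.
\end{lemma}

\begin{proof}
Let $m(k)\le j<k\le n$. By \eqref{eq:long} for the index $j$,
\[
g_k^Tg_j=-g_k^Tw_j+\sum_{i=m(j)}^{j-1}c_{ji}\,g_k^Ts_i+O(\omega_k\norm{g_k}^2).
\]
The steps $s_j$ and, if $j\ge1$, $s_{j-1}$ have indices of at least $m(k-1)$. By \eqref{eq:orth} for iteration $k-1$ their terms are $O(\omega_k\norm{g_k}^2)$. For $i\le j-2$ we have $c_{ji}=O(\xi_j)$, and Lemma~\ref{lem:lag} with $N=2\ell$ gives $g_k^Ts_i=O(\Sigma_{k-1}\norm{g_k}^2)$. So there is $K\lesssim1$ with
\[
\xi_k\le K\Bigl(\omega_k+\Sigma_{k-1}\sum_{j=m(k)}^{k-1}\xi_j\Bigr).
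\]
Summation gives $\Sigma_k\le\Omega+K\ell\,\Sigma_{k-1}^2$, where $\Omega:=(K+1)\sum_j\omega_j\lesssim\Delta$ by \eqref{eq:sumomega}. If $p$ is so large that $4K\ell\Omega\le1$, induction shows $\Sigma_k\le2\Omega$ for all $k\le n$.
\end{proof}

The vectors $q_k$ may lose their orthogonality completely over long distances. Nevertheless the spectrum of $T_n$ stays close to $[\mu,1]$, independently of $n$.

\begin{lemma}\label{lem:ritz}
There is $p$, depending only on $\ell$, such that Assumption~\ref{ass:acc} and $\Delta\le\Lambda^{-p}$ imply $(1-\eps)\mu I\preceq T_n\preceq(1+\eps)I$.
\end{lemma}

\begin{proof}
Let $d:=\eps\mu/2\ge\Lambda^{-1}$. For $z\le\mu-d$ the operator $R:=(A-zI)^{-1}$ is positive definite with $\norm R\le\Lambda$. Define
\[
u_k:=q_k^TRq_k>0,\qquad v_k:=\beta_kq_{k+1}^TRq_k,\qquad G_k:=\beta_k^2u_ku_{k+1}-v_k^2+v_k,
\]
with $v_{-1}=G_{-1}=0$. We abbreviate $e_\pm:=\beta_kq_{k+1}\pm\beta_{k-1}q_{k-1}$. By \eqref{eq:lanczos},
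\begin{equation}\label{eq:res}
Re_+=q_k-(t_k-z)Rq_k-Rf_k,\qquad v_k+v_{k-1}-1=-(t_k-z)u_k-f_k^TRq_k.
\end{equation}
Using also $q_k^TRe_-=v_k-v_{k-1}$, we find
\begin{align*}
G_k-G_{k-1}&=u_k\,e_+^TRe_--(v_k+v_{k-1}-1)(v_k-v_{k-1})\\
&=u_k\bigl(q_k^Te_--f_k^TRe_-\bigr)+(v_k-v_{k-1})\,f_k^TRq_k.
\end{align*}
Summation shows $\lvert G_k\rvert\lesssim\delta_n\lesssim\Delta$ for all $k\le n$ and all $z\le\mu-d$. For large $p$ we thus have $G_k<\frac14$, which excludes $v_k=\frac12$. Since $v_k$ is continuous in $z$ and tends to zero as $z\to-\infty$, it follows that $v_k<\frac12$.

Now take $z=\mu-d$ and $h_k:=(1-v_k)/u_k>0$. The second identity in \eqref{eq:res} and the definition of $G_{k-1}$ give
\[
t_k-z+\vartheta_k=h_k+\frac{\beta_{k-1}^2}{h_{k-1}},\qquad
\vartheta_k:=\frac1{u_k}\Bigl(\frac{G_{k-1}}{1-v_{k-1}}+f_k^TRq_k\Bigr).
\]
So the $h_k$ are the pivots in the $LDL^T$ factorization of $T_n-zI+\operatorname{diag}(\vartheta_k)$, and this matrix is positive definite. As $1/u_k\le2$, we have $\lvert\vartheta_k\rvert\lesssim\Delta$, and hence $\lvert\vartheta_k\rvert\le d$ for large $p$. This proves $T_n\succeq(\mu-2d)I$. The same argument for $-A$, $-T_n$ and $z\le-1-d$ proves $T_n\preceq(1+2d)I$.
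\end{proof}

\subsection{Convergence at the rate of the conjugate gradient method}

Let
\[
\kappa_\eps:=\frac{1+\eps}{1-\eps}\,\kappa,\qquad r_\eps:=\frac{\sqrt{\kappa_\eps}-1}{\sqrt{\kappa_\eps}+1}.
\]

\begin{theorem}\label{thm:accel}
For every $\ell\ge1$ there is $p$, depending only on $\ell$, with the following property. If Assumption~\ref{ass:acc} holds and $\Delta\le\Lambda^{-p}$, then
\[
\norm{\nabla\CJ(x_k)}\le2\sqrt{\kappa_\eps}\;r_\eps^{\,k}\,\norm{\nabla\CJ(x_0)}\qquad\text{for all }k.
\]
\end{theorem}

\begin{proof}
Consider one cycle and an iteration $n$ in it. Let $T:=T_n$, and let $z_k\in\R^{n+1}$ be $\norm{g_k}$ times the $k$-th coordinate vector, for $k=0,\dots,n$. By the definition of $T$,
\[
Tz_k=-\frac1{a_k}(z_{k+1}-z_k)+\frac{b_{k-1}}{a_{k-1}}(z_k-z_{k-1})\qquad\text{for }k<n.
\]
Thus $z_k=\pi_k(T)z_0$ for a polynomial $\pi_k$ of degree $k$ with $\pi_k(0)=1$. The vector $z_n$ is orthogonal to $z_0,\dots,z_{n-1}$, which span the Krylov space of dimension $n$. So $z_n$ is the $n$-th CG residual for $T$ and $z_0$. In other words, $\norm{z_n}_{T^{-1}}\le\norm{\pi(T)z_0}_{T^{-1}}$ for every $\pi$ of degree at most $n$ with $\pi(0)=1$. By Lemma~\ref{lem:ritz} the spectrum of $T$ lies in an interval whose endpoints have ratio $\kappa_\eps$. The Chebyshev polynomial of this interval gives
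\[
\norm{g_n}\le2\sqrt{\kappa_\eps}\,r_\eps^{\,n}\norm{g_0}.
\]
Suppose that the cycle ends with step $n$. Since $2\sqrt{\kappa_\eps}\,\theta\le\eps/2\le r_\eps$, we obtain $\norm{g_{n+1}}<\theta\norm{g_n}\le r_\eps^{\,n+1}\norm{g_0}$. So completed cycles contribute no prefactor, and the claim follows.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item[1)] For $\eps=\frac12$ and $\Lambda=1/\theta=14\kappa$, the admissible size of $\Delta$ is polynomial in $1/\kappa$, and $O(\sqrt\kappa\log(\kappa/\mathrm{tol}))$ iterations reduce the gradient by the factor $\mathrm{tol}$. In infinite dimensions no first-order method has a worst-case factor below $r_0$ \cite{NY83}.
\item[2)] For the step size of Remark~\ref{rem:interp} we have $\Delta\lesssim\frac M\nu\norm{x_0-\xopt}^\nu$, and the iterates stay in $\CN$ if $x_0$ is close enough to $\xopt$. The only smallness condition is then on $x_0$.
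\end{enumerate}
\end{remark}

The next theorem takes the whole spectrum into account. Let $\chi_N$ be the infimum of $\norm{\pi(A)}$ over all real polynomials $\pi$ of degree at most $N$ with $\pi(0)=1$. This is the standard bound for $N$ steps of CG.

\begin{theorem}\label{thm:spectral}
For all $\ell,N\ge1$ there is $p$, depending only on $\ell$ and $N$, such that Assumption~\ref{ass:acc} and $\Delta\le\Lambda^{-p}$ imply
\[
\Phi_{k+N}\le(\chi_N+\eps)^2\,\Phi_k\qquad\text{for all }k.
\]
\end{theorem}

\begin{proof}
If one of the steps $k,\dots,k+N-1$ causes a reset, then $\Phi_{k+N}\le9\kappa^2\theta^2\Phi_k\le\eps^2\Phi_k$ by Lemma~\ref{lem:basic}. Otherwise $k$ and $k+N$ belong to the same cycle.

Every admissible $\pi$ is a product of at most $N$ factors $1-c\lambda$ with $c\in\mathbb C$. Replacing $c$ by the nearest point of $[1,\kappa]$ does not increase $\lvert1-c\lambda\rvert$ for $\lambda\in[\mu,1]$. So it suffices to consider $\pi(\lambda)=1+\lambda\tilde\pi(\lambda)$ with $\deg\tilde\pi<N$ and coefficients $O(1)$. We have
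\[
g_{k+N}-\pi(A)g_k=A\Bigl(\sum_{j=k}^{k+N-1}s_j-\tilde\pi(A)g_k\Bigr)+O(\Delta\norm{g_k}).
\]
By \eqref{eq:lanczos}, $\tilde\pi(A)q_k$ is a combination of the $q_j$ with $\lvert j-k\rvert<N$, with coefficients $O(1)$ and error $O(\Delta)$. We multiply the display by $A^{-1}g_{k+N}$ and apply Lemma~\ref{lem:lag}, for distances up to $2N$, and Lemma~\ref{lem:sum}. This gives
\[
\norm{g_{k+N}}_{A^{-1}}^2=g_{k+N}^TA^{-1}\pi(A)g_k+O(\Delta\norm{g_k}\norm{g_{k+N}}).
\]
Hence $\norm{g_{k+N}}_{A^{-1}}\le(\chi_N+O(\Delta))\norm{g_k}_{A^{-1}}$. Since $\norm{g_j}_{A^{-1}}^2=2\Phi_j(1+O(\Delta))$, the claim follows for large $p$.
\end{proof}

If all but $h$ points of the spectrum lie in $[(1-\delta)\lambda,(1+\delta)\lambda]$ for some $\lambda>0$, then $\chi_N\le\kappa^h\delta^{N-h}$. For a frozen structured seed with compact $D$ and $E$ we therefore have $\chi_N^{1/N}\to0$, as in \cite{W80}. Arbitrarily fast local rates are then attained with a single stored pair. A few additional resets remove the condition on the starting point.

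\begin{corollary}
Let Algorithm~\ref{alg} be run from an arbitrary point, and let the storage also be emptied whenever $k$ is a power of two. Suppose that $x_k\to\xopt$, that $\sum_k\eta_k<\infty$, and that Assumption~\ref{ass:acc} holds from some iteration on. Then
\[
\limsup_{k\to\infty}\norm{x_k-\xopt}^{1/k}\le\min\Bigl\{r_\eps,\ \inf_{N\ge1}(\chi_N+\eps)^{1/N}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Fix $N$. For the run that starts at $x_{2^j}$ the quantity $\Delta$ tends to zero as $j\to\infty$. So Theorems~\ref{thm:accel} and~\ref{thm:spectral} apply between $2^j$ and $2^{j+1}$ for large $j$. Each additional reset costs a bounded factor, and at most $1+\log_2k$ of them occur up to iteration $k$.
\end{proof}

\subsection{Acceleration of the unmodified method}

The reset serves only to keep $\lvert\beta_k\rvert$ away from zero. For continuous spectrum this happens automatically.

\begin{theorem}\label{thm:noreset}
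Let $\phi\in\CX$ have a spectral measure with respect to $A/L$ that is absolutely continuous with density at most one. Let the hypotheses of Theorem~\ref{thm:accel} hold, with $p$ enlarged by an amount depending only on $\ell$, and let
\[
\theta\le\frac{(\phi^Tg_0)^2}{6\pi\norm{g_0}^2}.
\]
Then no reset ever occurs. In particular, the estimate of Theorem~\ref{thm:accel} holds for classical \LBFGS.
\end{theorem}

\begin{proof}
Suppose that the first cycle contains iteration $n$. We show that step $n$ causes no reset. For $X:=\sum_{k\le n}q_kq_k^T$, \eqref{eq:lanczos} gives
\[
AX-XA=\beta_n(q_{n+1}q_n^T-q_nq_{n+1}^T)+\sum_{k\le n}(f_kq_k^T-q_kf_k^T).
\]
In the complexification of $\CX$ let $\phi_t:=e^{-itA}\phi$. By the assumption on $\phi$, the function $t\mapsto\langle v,\phi_t\rangle$ is the Fourier transform of a function supported in $[\mu,1]$ with $L^2$ norm at most $\norm v$. It therefore vanishes at infinity, and $\int_\R\lvert\langle v,\phi_t\rangle\rvert^2\,dt\le2\pi\norm v^2$.

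Consequently $\Psi(t):=\langle\phi_t,X\phi_t\rangle$ vanishes at $\pm\infty$. By the Cauchy--Schwarz inequality,
\[
2(\phi^Tq_0)^2\le2\Psi(0)\le\int_\R\lvert\Psi'(t)\rvert\,dt=\int_\R\bigl\lvert\langle\phi_t,(AX-XA)\phi_t\rangle\bigr\rvert\,dt\le4\pi\bigl(\lvert\beta_n\rvert+\delta_n\bigr).
\]
So $\lvert\beta_n\rvert\ge3\theta-\delta_n$. For large $p$, Lemma~\ref{lem:sum} gives $\delta_n\le\Lambda^{-1}\le\theta$, and Lemma~\ref{lem:ritz} gives $1/a_n\le t_n\le\frac32$. Hence $\norm{g_{n+1}}/\norm{g_n}=a_n\lvert\beta_n\rvert\ge\frac43\theta$.
\end{proof}

\begin{remark}
A vector $\phi\ne0$ as above exists whenever $A$ has absolutely continuous spectrum. Convolution operators on $L^2(\R^d)$ with a smooth non-constant symbol are an example. For classical \LBFGS, $\theta$ is merely a parameter of the proof. With the step size of Remark~\ref{rem:interp}, the theorem thus covers $x_0=\xopt+tv$ for every $v$ with $\phi^TAv\neq0$ and all sufficiently small $t\ne0$.
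\end{remark}

\section{Summary and outlook}\label{sec:summary}

We have identified two mechanisms that make \LBFGS{} faster than the gradient method on non-quadratic problems. The stored steps become mutually conjugate, so a compact mismatch between seed and Hessian is averaged over $\ell+1$ directions. This works from any starting point and accounts for the benefit of memory and of structured seeds. Near the solution the gradients also obey a Lanczos recurrence with summable errors, which yields the rate of the conjugate gradient method for every memory size.

The results bear on the choice of $\tau_k$, a question raised in \cite{MAM23}. Under the hypotheses of Corollary~\ref{cor:struct}, any bounded choice retains the benefit of memory. Our proof of acceleration requires in addition that the seed settles down up to a scalar factor. This suggests freezing $\tau_k$ eventually and rescaling the seed as a whole.

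Our proofs do not decide whether Corollary~\ref{cor:struct} remains true for the usual unit-step line searches in infinite dimensions. We also do not know how the exponent $p$ in Theorem~\ref{thm:accel} must grow with $\ell$. Whether the more accurate line search pays off on image registration problems is a matter for numerical study.

\end{document}
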